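\documentclass{article}
\usepackage{amssymb,amsmath,latexsym}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\cc{\mathfrak{c}}
\def\s{\mathfrak{s}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{0.4cm}

\begin{center}
{\Large\bf Dedekind cotangent sums and the addition formula}\footnote{\emph{Keywords}: Dedekind sum, cotangent sum, reciprocity law, Hermite's cotangent identity. \\
\emph{2020 Mathematics Subject Classification.} \emph{Primary} 11L03; \emph{Secondary} 11F20.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize
{\it Abstract:} Beck's {\bf Dedekind cotangent sums} are finite sums of products of shifted cotangent derivatives. We prove their reciprocity law, in the full generality in which Beck stated it, from the addition formula for the cotangent, a finite geometric series, and the product rule. A short induction settles the case in which all moduli are $1$ and no derivatives occur. Averaging this case produces the moduli, and differentiating the result produces the derivatives. The proof uses no integrals, residues, Laurent expansions, or partial fraction theorem.\par}


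\section{Introduction}

The behavior of the logarithm of the eta function under modular substitutions led Dedekind to the sums that carry his name. For coprime $a,b \in \N := \{1,2,\dots\}$, the {\bf Dedekind sum} has the trigonometric form
\[ \s(a,b) = \frac{1}{4b} \sum_{k=1}^{b-1} \cot \frac{\pi k a}{b} \cot \frac{\pi k}{b} \ , \]
and its best-known property is a two-term relation (see \cite{rg}):

\begin{theorem}[Dedekind]\label{dedekind} For coprime $a,b \in \N$,
\[ \s(a,b) + \s(b,a) = - \frac14 + \frac{a^2+b^2+1}{12ab} \ . \]
\end{theorem}

Zagier \cite{zagier} allowed any number of cotangent factors, and Dieter \cite{dieter} studied two factors with shifted arguments. Beck \cite{beck} admitted both features, and derivatives as well. Below, $\cot^{(m)} \pi x$ is the value at $\pi x$ of the $m$th derivative of $\cot$, and $\N_0 := \N \cup \{0\}$.

\begin{definition} The {\bf Dedekind cotangent sum} with moduli $a_0,\dots,a_d \in \N$, orders $m_0,\dots,m_d \in \N_0$, and shifts $z_0,\dots,z_d \in \C$ is
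\[ \cc \left( \begin{array}{c|ccc} a_0 & a_1 & \cdots & a_d \\ m_0 & m_1 & \cdots & m_d \\ z_0 & z_1 & \cdots & z_d \end{array} \right)
 := \frac{1}{a_0^{m_0+1}} \sum_{k \bmod a_0} \ \prod_{j=1}^{d} \cot^{(m_j)} \pi \left( a_j \frac{k+z_0}{a_0} - z_j \right) , \]
with singular summands left out.
\end{definition}

Our subject is the reciprocity law for these sums \cite[Theorem 2]{beck}. In it, $j \neq n$ means that $j$ runs through $\{0,\dots,d\} \setminus \{n\}$.

\begin{theorem}[Beck]\label{main} Suppose that $a_0,\dots,a_d \in \N$ and $z_0,\dots,z_d \in \C$ satisfy
\begin{equation}\label{hyp} \frac{k+z_n}{a_n} - \frac{k'+z_j}{a_j} \notin \Z \qquad \text{whenever } j \neq n \text{ and } k,k' \in \Z \ . \end{equation}
Then, for all $m_0,\dots,m_d \in \N_0$,
\begin{multline*}
\sum_{n=0}^{d} (-1)^{m_n} m_n! \sum_{\substack{l_j \geq 0 \ (j \neq n) \\ \sum_{j \neq n} l_j = m_n}} \Bigg( \prod_{j \neq n} \frac{a_j^{l_j}}{l_j!} \Bigg) \,
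\cc \left( \begin{array}{c|c} a_n & (a_j)_{j \neq n} \\ m_n & (m_j + l_j)_{j \neq n} \\ z_n & (z_j)_{j \neq n} \end{array} \right) \\
= \begin{cases} (-1)^{d/2} & \text{if } m_0 = \dots = m_d = 0 \text{ and } d \text{ is even,} \\ 0 & \text{otherwise.} \end{cases}
\end{multline*}
\end{theorem}

We show that the whole theorem is a formal consequence of its smallest case, $a_j = 1$ and $m_j = 0$ for all $j$, and that this case follows directly from the formula for $\cot(A-B)$. Section \ref{history} reviews earlier arguments and the origins of our ingredients. The complete proof is in section \ref{proof} and relies on none of the works cited. Section \ref{var} is a supplement, in which the laws of Zagier and Dedekind are recovered from Theorem \ref{main}.


\section{Various proofs}\label{history}

Beck \cite{beck}, following a proof of Theorem \ref{dedekind} in \cite{rg}, integrates
\[ \prod_{j=0}^{d} \cot^{(m_j)} \pi (a_j z - z_j) \]
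around a rectangle. He finds the integral from the limits of the integrand at $\pm i \infty$, applies the residue theorem, and computes the residues at the poles, of order up to $m_n+1$, by multiplying a Laurent series with $d$ Taylor series. Shibukawa \cite{shibukawa} trades the contour for Liouville's theorem, keeping the Laurent expansions and the limit at $i\infty$. His product-to-sum formula also covers cosecants and coinciding poles. Bayad and Raouj \cite{br} give a law for pairwise coprime moduli and unrestricted shifts; we know their paper only from its abstract. Most recently, Isaacson \cite{isaacson} has placed Theorem \ref{main} in a family of laws with Dirichlet characters, attached to Kronecker's theta function. He averages a telescoping identity over finite groups to get a law for the generating functions of the Bernoulli functions, and passes to cotangents by integrating along vertical lines.

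The ingredients of our proof are old. Identity (\ref{hermite}) below belongs to Hermite's work on products of cotangents \cite{hermite} (see \cite{johnson}), and we claim no novelty for proving it by induction. Identity (\ref{mult}) is the classical multiplication formula. The idea of summing an addition formula over division points is familiar from three-term laws; compare Dieter \cite{dieter} and, for elliptic functions, Sczech \cite{sczech}. For general $d$, the closest precedents for our averaging step are Isaacson's argument and the topological approach of Hirzebruch and Zagier \cite{hz,zagier}. The latter averages the equivariant signature of complex projective space over a product of cyclic groups, and for an element with isolated fixed points the signature formula amounts to (\ref{hermite}).

Our contribution is to combine these ingredients with the shifts regarded as \emph{variables}. Hypothesis (\ref{hyp}) then says exactly that Hermite's identity applies to every term of the average, and the sum over the $l_j$ in Theorem \ref{main} turns out to be Leibniz's rule.


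\section{Proof of the reciprocity law}\label{proof}

{\it Proof of Theorem} \ref{main}. Write $c(x) := \cot \pi x$.

{\bf Step 1: induct.} We claim that every finite set $S$ of complex numbers, no two of which differ by an integer, satisfies
\begin{equation}\label{hermite} H(S) := \sum_{x \in S} \ \prod_{y \in S \setminus \{x\}} c(x-y) = \sin \frac{\pi |S|}{2} \ . \end{equation}
For $|S| = 0$ and $|S| = 1$ this reads $0=0$ and $1=1$. Otherwise choose distinct $u,v \in S$ and put $T = S \setminus \{u,v\}$. Then
\begin{equation}\label{rec} H(S) = c(u-v) \big( H(T \cup \{u\}) - H(T \cup \{v\}) \big) - H(T) \ . \end{equation}
Indeed, the terms with $x=u$ on the two sides are identical, and those with $x=v$ agree because $c$ is odd. The terms with a given $x \in T$ have the common factor $\prod_{y \in T \setminus \{x\}} c(x-y)$, and they agree by the addition formula
\[ c(x-u) \, c(x-v) = c(u-v) \big( c(x-u) - c(x-v) \big) - 1 \ . \]
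By induction $H(T \cup \{u\}) = H(T \cup \{v\})$. So (\ref{rec}) gives $H(S) = -H(T)$, and (\ref{hermite}) follows.

{\bf Step 2: average.} For $a \in \N$ and $ax \notin \Z$,
\begin{equation}\label{mult} \frac1a \sum_{k \bmod a} c \left( x - \frac ka \right) = c(ax) \ . \end{equation}
To see this, write $c(x) = i + 2i/(t-1)$ with $t = e^{2 \pi i x}$, and average
\[ \frac{1}{\zeta t - 1} = \frac{1 + \zeta t + \dots + (\zeta t)^{a-1}}{t^a - 1} \]
over the $a$th roots of unity $\zeta$; only the $1$ in the numerator survives.

By (\ref{hyp}), we may apply (\ref{hermite}) to the $d+1$ numbers $x_j = (k_j + z_j)/a_j$, for any integers $k_0,\dots,k_d$:
\[ \sum_{n=0}^{d} \ \prod_{j \neq n} c(x_n - x_j) = \cos \frac{\pi d}{2} \ . \]
Average this over all $k_0 \bmod a_0, \dots, k_d \bmod a_d$. In the $n$th product, each $k_j$ with $j \neq n$ occurs only in the factor $c(x_n - x_j)$, whose average over $k_j$ is $c(a_j x_n - z_j)$ by (\ref{mult}). Here $a_j x_n - z_j \notin \Z$ by (\ref{hyp}), so nothing is singular. Only the average over $k_n$ remains, and we get
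\begin{equation}\label{zero} \sum_{n=0}^{d} \ \frac{1}{a_n} \sum_{k \bmod a_n} \ \prod_{j \neq n} \cot \pi \left( a_j \frac{k+z_n}{a_n} - z_j \right) = \cos \frac{\pi d}{2} \ . \end{equation}
This is the theorem for $m_0 = \dots = m_d = 0$.

{\bf Step 3: differentiate.} Only $k \bmod a_n$ and $k' \bmod a_j$ matter in (\ref{hyp}), so it consists of finitely many open conditions on $(z_0,\dots,z_d)$. We may therefore apply the operator
\[ D_0^{m_0} \cdots D_d^{m_d} \ , \qquad D_j := - \frac1\pi \frac{\partial}{\partial z_j} \ , \]
to (\ref{zero}). The constant on the right becomes $0$ unless all $m_j$ vanish, which gives the right-hand side of the theorem. Now take the $n$th term on the left. For $j \neq n$, the operator $D_j$ acts on the $j$th factor alone and raises its order of derivation by one. The operator $D_n$ acts on all factors: it raises the order of the $j$th by one and multiplies it by $-a_j/a_n$. By Leibniz's rule the $n$th term becomes
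\[ \frac{1}{a_n} \sum_{k \bmod a_n} \ \sum_{\substack{l_j \geq 0 \ (j \neq n) \\ \sum_{j \neq n} l_j = m_n}} m_n! \prod_{j \neq n} \frac{(-a_j/a_n)^{l_j}}{l_j!} \cot^{(m_j+l_j)} \pi \left( a_j \frac{k+z_n}{a_n} - z_j \right) . \]
Since $\prod_{j \neq n} (-1/a_n)^{l_j} = (-1)^{m_n} a_n^{-m_n}$, this is the $n$th term in the theorem.
\hfill $\Box$


\section{Variations without shifts}\label{var}

Hypothesis (\ref{hyp}) excludes $z_0 = \dots = z_d = 0$, and in \cite{beck} the unshifted laws are obtained by returning to the contour integral. The laws of Zagier and Dedekind do not need the contour either, since they are limits of (\ref{zero}).

\begin{corollary}[Zagier]\label{zagiercor} Let $a_0,\dots,a_d \in \N$ be pairwise coprime, and let $L$ be the coefficient of $x^d$ in the power series of $\prod_{j=0}^{d} a_j x \cot (a_j x)$. Then
\[ \sum_{n=0}^{d} \frac{1}{a_n} \sum_{k=1}^{a_n-1} \ \prod_{j \neq n} \cot \frac{\pi k a_j}{a_n} = \cos \frac{\pi d}{2} - \frac{L}{a_0 \cdots a_d} \ . \]
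\end{corollary}

{\it Proof.} Take $z_j = j a_j \varepsilon / \pi$. The difference in (\ref{hyp}) is then $(n-j)\varepsilon/\pi$ plus an integer multiple of $1/(a_n a_j)$, so (\ref{zero}) holds for all small $\varepsilon > 0$. Let $\varepsilon \to 0$. By coprimality, the terms with $1 \leq k \leq a_n - 1$ converge to the left-hand side of the corollary. With $g(x) = x \cot x$ and $g(0) = 1$, the terms with $k=0$ add up to
\begin{equation}\label{rest} \sum_{n=0}^{d} \frac{1}{a_n} \prod_{j \neq n} \cot \big( a_j (n-j) \varepsilon \big)
 = \frac{\varepsilon^{-d}}{a_0 \cdots a_d} \sum_{n=0}^{d} \frac{(-1)^{d-n}}{n! \, (d-n)!} \prod_{j=0}^{d} g \big( a_j (n-j) \varepsilon \big) \ . \end{equation}
Expand the last product as $\sum_{r \geq 0} P_r(n) \varepsilon^r$. Each $P_r$ is a polynomial of degree at most $r$, and the coefficient of $n^d$ in $P_d$ is $L$. For a polynomial $P$ of degree at most $d$, the number $\sum_{n=0}^{d} \frac{(-1)^{d-n}}{n!(d-n)!} P(n)$ is its $d$th difference divided by $d!$, that is, its coefficient of $n^d$. Hence the $P_r$ with $r<d$ contribute nothing, and (\ref{rest}) tends to $L/(a_0 \cdots a_d)$.
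\hfill $\Box$

{\it Proof of Theorem} \ref{dedekind}. Apply Corollary \ref{zagiercor} to $(a_0,a_1,a_2) = (a,b,1)$. From $x \cot x = 1 - x^2/3 + \cdots$ we get $L = -(a^2+b^2+1)/3$, and so
\[ 4 \, \s(a,b) + 4 \, \s(b,a) = -1 + \frac{a^2+b^2+1}{3ab} \ . \]
\hfill $\Box$


\section{Closing remarks}

Each part of Theorem \ref{main} is accounted for by one step of the proof. The values $1,0,-1,0,\dots$ on the right come from the $-1$ in the addition formula, the hypothesis and the sums modulo $a_n$ come from averaging, and the signs, factorials, and powers of the moduli come from differentiating.

For arbitrary shifts violating (\ref{hyp}), the reciprocity law acquires correction terms, which lie outside Theorem \ref{main}. We have computed them only in the case of Corollary \ref{zagiercor}; general formulas can be found in \cite{shibukawa,br,isaacson}. It would be interesting to know whether a version of (\ref{rec}) with repeated points leads to those formulas just as quickly.


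\begin{thebibliography}{99}

\bibitem{br} A.~Bayad and A.~Raouj, Reciprocity laws for Dedekind cotangent sums, \emph{Rocky Mountain J. Math.} {\bf 53} (2023), 1691--1707.

\bibitem{beck} M.~Beck, Dedekind cotangent sums, \emph{Acta Arith.} {\bf 109} (2003), 109--130; arXiv:math/0112077.

\bibitem{dieter} U.~Dieter, Cotangent sums, a further generalization of Dedekind sums, \emph{J. Number Theory} {\bf 18} (1984), 289--305.

\bibitem{hermite} C.~Hermite, Sur l'int\'egration des fonctions circulaires, \emph{Proc. London Math. Soc.} {\bf 4} (1872), 164--175.

\bibitem{hz} F.~Hirzebruch and D.~Zagier, \emph{The Atiyah--Singer Theorem and Elementary Number Theory}, Publish or Perish, Boston, 1974.

\bibitem{isaacson} B.~Isaacson, Multiple Dedekind-Rademacher sums and Dedekind cotangent sums as the two cusps of one law for Kronecker's theta function, arXiv:2612.36235 (2026).

\bibitem{johnson} W.~P.~Johnson, Trigonometric identities \`a la Hermite, \emph{Amer. Math. Monthly} {\bf 117} (2010), 311--327.

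\bibitem{rg} H.~Rademacher and E.~Grosswald, \emph{Dedekind Sums}, Carus Mathematical Monographs 16, Mathematical Association of America, 1972.

\bibitem{sczech} R.~Sczech, Dedekindsummen mit elliptischen Funktionen, \emph{Invent. Math.} {\bf 76} (1984), 523--551.

\bibitem{shibukawa} G.~Shibukawa, New trigonometric identities and reciprocity laws of generalized Dedekind sums, arXiv:1409.2451 (2014).

\bibitem{zagier} D.~Zagier, Higher dimensional Dedekind sums, \emph{Math. Ann.} {\bf 202} (1973), 149--172.

\end{thebibliography}

\end{document}
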